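\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\stHom}{\underline{\mathrm{Hom}}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Endo}{\mathrm{End}}
\newcommand{\add}{\mathrm{add}\,}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\rmod}{\mbox{mod-}}
\newcommand{\stmod}{\mbox{\underline{mod}-}}
\newcommand{\coh}{\mbox{coh-}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}

\newtheorem{therm}{Theorem}[section]
\newtheorem{defin}[therm]{Definition}
\newtheorem{propos}[therm]{Proposition}
\newtheorem{lemma}[therm]{Lemma}
\newtheorem{coro}[therm]{Corollary}

\begin{document}

\title{Density of covering functors: orbit categories and piecewise hereditary algebras}
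\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cluster category of an algebra $\Lambda$ of global dimension at most two is the triangulated hull of an orbit category of $D^b(\rmod \Lambda)$. Amiot and Oppermann conjectured that, in the Hom-finite case, the orbit category equals its hull only when $\Lambda$ is piecewise hereditary. We prove this conjecture over any algebraically closed field. For an arbitrary finite-dimensional algebra, we also show that being piecewise hereditary is equivalent to the gradability of all periodic complexes of projective modules, and to the density of the push-down functor from the repetitive algebra to the trivial extension. The proofs rest on a one-parameter group of twisting functors, which fix every object of an orbit category. We first show, by induction on the number of simple modules, that these functors fix all periodic complexes only in the piecewise hereditary case. A Fourier transform over finite fields then reduces the questions on cluster categories and trivial extensions to this one.
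\end{abstract}

\maketitle

\section{Introduction}

Orbit categories of derived categories are a standard source of triangulated categories in representation theory. The root categories of Happel and of Peng and Xiao \cite{PX} are of this form, as are the cluster categories of \cite{BMRRT}. Both constructions start from a hereditary category. Keller \cite{TOC} proved that, under mild conditions on the autoequivalence $F$, the category $D^b(\rmod \Lambda)/F$ is triangulated if $\Lambda$ is {\it piecewise hereditary}, that is, derived equivalent to a hereditary abelian category. For other algebras he embedded the orbit category in a {\it triangulated hull}, which may be strictly larger. Amiot's cluster category $\C_{\Lambda}$ of an algebra of global dimension at most two is such a hull \cite{Amiot}.

In this article we prove the converse of Keller's theorem in three settings. The first is that of cluster categories. Amiot and Oppermann \cite{AO} conjectured that, when $\C_{\Lambda}$ is Hom-finite, the functor $D^b(\rmod \Lambda) \rightarrow \C_{\Lambda}$ is dense only if $\Lambda$ is piecewise hereditary. They confirmed this for algebras whose quiver has an oriented cycle, and in the presence of suitable fractionally Calabi-Yau objects. The second setting is that of orbit categories by a power of the suspension. Stai \cite{St1} described their hulls in terms of periodic complexes, and obtained the converse for stably hereditary algebras and for gentle one-cycle algebras \cite{St2}. The third is the covering of the trivial extension $T(\Lambda)$ by the repetitive algebra $\widehat{\Lambda}$. Skowro\'nski \cite{Sk} studied finiteness of the strong global dimension as a sufficient condition for the push-down functor of this covering to be dense, and Happel and Zacharia \cite{HZ} later showed that this finiteness characterizes the piecewise hereditary algebras. To our knowledge, the converse has remained open in general in all three settings.

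Our starting point is an idea from Dugas's work on mesh algebras \cite{Dugas}. There, coverings are handled through the corresponding gradings, and Section 9, following Keller, isolates the twisting functors $\Delta(\epsilon)$ of an orbit category. They fix all objects and rescale morphisms according to their degrees. The functor $\Delta(-1)$ is responsible for the signs that affect the periods and Calabi-Yau dimensions computed in \cite{Dugas}. We use the whole one-parameter group of these functors. It extends to the triangulated hull, and if the hull contains nothing new, then it must fix every object of the hull. This criterion is also used in \cite{AO}. Our task is to turn it into a bound on the lengths of indecomposable complexes.

Section 2 introduces the twisting functors on periodic complexes. In Section 3 we remove one vertex from $\Lambda$, and show that invariance under twisting restricts the indecomposable objects of the resulting subspace category. By induction the smaller algebra is piecewise hereditary, and Section 4 supplies the facts about hereditary categories that we need. The main one is that two regular objects can often be placed at the two ends of a single indecomposable object. The induction is completed in Section 5. In Section 6 we show that modules over $T(\Lambda)$, and modules over the endomorphism algebra of $\Lambda$ in $\C_{\Lambda}$, are governed by matrix problems dual to those for periodic complexes. This gives our main result. (The terminology is recalled in Sections 2 and 6.)

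\vspace{2mm}
\noindent
{\bf Theorem 6.4.} {\em The following are equivalent for a finite-dimensional algebra $\Lambda$ over an algebraically closed field and an integer $n \geq 1$.
\begin{enumerate}
\item $\Lambda$ is piecewise hereditary.
\item Every $n$-periodic complex of finitely generated projective $\Lambda$-modules is gradable.
\item $\widehat{\Lambda}$ is locally support-finite.
\item The push-down functor $\rmod \widehat{\Lambda} \rightarrow \rmod T(\Lambda)$ is dense.
\end{enumerate}
If $\Lambda$ has global dimension at most two and is $\tau_2$-finite, they are also equivalent to the following.
\begin{enumerate}
\item[(5)] The functor $D^b(\rmod \Lambda) \rightarrow \C_{\Lambda}$ is dense.
\end{enumerate}}

\vspace{2mm}
\noindent
The new assertion is that each of (2)--(5) implies (1). No hypothesis is made on the representation type of $\Lambda$ or on the characteristic of the field.

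\section{Periodic complexes and twisting functors}

Throughout, $k$ is an algebraically closed field and $D = \Hom_k(-,k)$. Algebras are finite-dimensional and, without loss of generality, basic. Modules are finite-dimensional right modules.

We write $K^b(\Lambda)$ for the homotopy category of bounded complexes of projective $\Lambda$-modules. A complex is {\it minimal} if its differentials are radical maps. The {\it strong global dimension} of $\Lambda$ is the supremum of the lengths of the indecomposable minimal complexes in $K^b(\Lambda)$. We will recognize piecewise hereditary algebras by the following result.

\begin{therm}[Happel and Zacharia \cite{HZ}] \label{HZ}
An algebra is piecewise hereditary if and only if its strong global dimension is finite.
\end{therm}

An {\it $n$-periodic complex} is a family of projective modules $C^i$ and maps $d^i : C^i \rightarrow C^{i+1}$, indexed by $i \in \Z/n$, with $d^{i+1}d^i = 0$. Their homotopy category $K_n(\Lambda)$ is a Hom-finite Krull-Schmidt triangulated category. A bounded complex $X$ yields an $n$-periodic complex $\overline{X}$ with $\overline{X}^i = \bigoplus_{j \equiv i} X^j$. We call an object of $K_n(\Lambda)$ {\it gradable} if it is isomorphic to some $\overline{X}$. When $\Lambda$ has finite global dimension, $K_n(\Lambda)$ is the triangulated hull of $D^b(\rmod \Lambda)/[n]$, and the gradable objects make up the orbit category \cite{St1}. We will compute with morphisms only for an even period $N$, where no signs intervene. In that case $X \mapsto \overline{X}$ commutes with the suspension, and
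\begin{equation} \label{orbit}
\Hom_{K_N(\Lambda)}(\overline{X},\overline{Y}) = \bigoplus_{j \in \Z} \Hom_{K^b(\Lambda)}(X,Y[Nj]),
\end{equation}
compatibly with composition.

For $t \in k^{\times}$, let $\Delta_t$ be the automorphism of $K_n(\Lambda)$ which multiplies all differentials by $t$. Multiplication by $t^{-j}$ on $X^j$ defines an isomorphism
\begin{equation} \label{rescale}
\Delta_t \overline{X} \stackrel{\cong}{\longrightarrow} \overline{X}.
\end{equation}
Under these isomorphisms, $\Delta_t$ acts on the $j^{th}$ summand in (\ref{orbit}) by $t^{-Nj}$. Its restriction to the orbit category is therefore one of the functors $\Delta(\epsilon)$ of \cite{Dugas}.

\begin{defin}
We say that $\Lambda$ has {\bf property $(P_n)$} if $\Delta_t C \cong C$ for all $C \in K_n(\Lambda)$ and all $t \in k^{\times}$.
\end{defin}

By (\ref{rescale}), this property holds whenever all $n$-periodic complexes are gradable.

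\begin{lemma} \label{inherit}
If $\Lambda$ has property $(P_n)$, then so does $e\Lambda e$ for each idempotent $e$. Moreover, $\Lambda$ has property $(P_N)$ for each positive multiple $N$ of $n$.
\end{lemma}

\noindent
{\it Proof.} The first claim holds because $K_n(e\Lambda e)$ is the full subcategory of $K_n(\Lambda)$ of complexes with terms in $\add e\Lambda$.

Let $C \in K_N(\Lambda)$. Summing the terms whose degrees are congruent modulo $n$ gives an $n$-periodic complex $C'$, and $\Delta_t C' \cong C'$. Regarded as an $N$-periodic complex, $C'$ has $C$ as a direct summand. Hence every $\Delta_t C$ is a direct summand of one fixed object of $K_N(\Lambda)$. So the isomorphism class of $C$ has a finite orbit under $k^{\times}$. Since $k^{\times}$ is divisible, this orbit is a single point. $\Box$ \\

The next observation is a variant of arguments in \cite{KSYZ, AO, St1}.

\begin{lemma} \label{acyclic}
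If $\Lambda$ has property $(P_n)$, then its quiver has no oriented cycles.
\end{lemma}

\noindent
{\it Proof.} Suppose otherwise, and let $\mathcal{S}$ be the set of indecomposable projectives at the vertices of an oriented cycle. Each $P \in \mathcal{S}$ has a nonzero radical map to a member of $\mathcal{S}$. Since the radical is nilpotent, we can choose such a map $P \rightarrow P'$ whose composite with every radical map from $P'$ to a member of $\mathcal{S}$ is zero. The function $P \mapsto P'$ has a periodic point. For some multiple $N$ of $n$, we thus obtain a minimal $N$-periodic complex $C$ with all $C^i$ indecomposable and all $d^i$ nonzero.

A homotopy equivalence between minimal complexes is an isomorphism. By Lemma \ref{inherit}, for each $t$ there are therefore automorphisms $h_i$ of $C^i$ with $h_{i+1}d^ih_i^{-1} = td^i$. Let $\lambda_i \in k^{\times}$ be the unique eigenvalue of $h_i$. The operator $x \mapsto h_{i+1}xh_i^{-1}$ on $\Hom(C^i,C^{i+1})$ has the single eigenvalue $\lambda_{i+1}/\lambda_i$, so $t = \lambda_{i+1}/\lambda_i$. Taking the product over $i$ gives $t^N = 1$ for all $t \in k^{\times}$, which is impossible. $\Box$ \\

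For completeness we also prove the known direction of our theorem for periodic complexes. The argument is the usual one from covering theory (cf. \cite{DLS}).

\begin{propos} \label{easy}
If $\Lambda$ is piecewise hereditary, then every $n$-periodic complex is gradable.
\end{propos}

\noindent
{\it Proof.} We work with chain maps rather than homotopy classes. Unroll a nonzero $n$-periodic complex $C$ to a $\Z$-graded complex $\widetilde{C}$, and decompose its brutal truncation to the degrees $[-m,m]$ into indecomposables. Their lengths are bounded independently of $m$ by Theorem \ref{HZ}. For large $m$, one of them, say $X$, therefore vanishes in degrees $\pm m$. It is then a direct summand of $\widetilde{C}$.

The inclusion and projection induce maps $\overline{X} \rightarrow C \rightarrow \overline{X}$. The algebra of chain endomorphisms of $\overline{X}$ is finite-dimensional and $\Z$-graded, with local degree zero part. So it is local, and its radical contains all components of nonzero degree \cite{GG}. Our composite has degree zero component $1$ and is hence invertible. Thus $\overline{X}$ is a direct summand of $C$, and we conclude by induction on the dimension. $\Box$

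\section{Reduction to a subspace category}

In this section and in Section 5 we work in the following situation. The algebra $\Lambda \neq 0$ has property $(P_N)$, with $N$ even. By Lemma \ref{acyclic} we can write $\Lambda = P \oplus e\Lambda$, where $P = (1-e)\Lambda$ is a simple projective module. Then $\Endo(P) = k$ and $\Hom(e\Lambda,P) = 0$. {\em We assume that $B = e\Lambda e$ is piecewise hereditary.}

We identify $\D = K^b(B)$ with the category of complexes in $K^b(\Lambda)$ having terms in $\add e\Lambda$. Every indecomposable $Y \in \D$ is a shift of an object of a hereditary category, so $\Hom(Y,Y[j]) = 0$ for $j \neq 0,1$. Define a functor $U$ from $\D$ to vector spaces by
$$U(Q) = \Hom_{K^b(\Lambda)}(P,Q) = H^0(Q \otimes_B e\Lambda(1-e)).$$
As $B$ has finite global dimension, we have $U \cong \Hom_{\D}(M,-)$, where $M = \mathrm{RHom}_{B^{\mathrm{op}}}(e\Lambda(1-e),B)$. If $h$ is a morphism in $\D$, we often write $h$ for $U(h)$.

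Let $\U$ be the {\it subspace category} of $U$, as in the theory of one-point extensions \cite{Ri2}. Its objects are triples $(V,Q,f)$, where $V$ is a finite-dimensional vector space, $Q \in \D$ and $f : V \rightarrow U(Q)$ is linear. A morphism $(V,Q,f) \rightarrow (V',Q',f')$ is a pair $(g,h)$ of maps $g : V \rightarrow V'$ and $h : Q \rightarrow Q'$ with $hf = f'g$. This is a Hom-finite Krull-Schmidt category. Note that a split epimorphism $h : Q \rightarrow Q'$ with $hf = 0$ exhibits $(0,Q',0)$ as a direct summand of $(V,Q,f)$.

Repeating an object of $\U$ in all degrees produces a periodic complex. The next lemma records what $(P_N)$ says about that complex.

\begin{lemma} \label{repeat}
Let $X \in \D$, let $I \subset \Z$ be finite, and let $(V, \bigoplus_{a \in I} X[a], f)$ be an object of $\U$. For each $t \in k^{\times}$ there are $h_i \in \Endo(X)$, $i \in \Z/N$, with the following property. For every $c \in \Z/N$, the given object has an endomorphism $(g_c,H_c)$ such that $g_c$ is invertible and the diagonal entry of $H_c$ at $X[a]$ is $t^{-a}h_{c-a}[a]$.
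\end{lemma}

\noindent
{\it Proof.} In $K_N(\Lambda)$, put
$$\mathbf{P} = \bigoplus_{c \in \Z/N} V \otimes_k \overline{P}[-c] \qquad \mbox{and} \qquad \mathbf{X} = \bigoplus_{i \in \Z/N} \overline{X}[-i].$$
By (\ref{orbit}) we have $\Hom(\overline{P}[-c],\mathbf{X}) = \bigoplus_{a \in \Z} U(X[a])$, where the $a^{th}$ term comes from the summand of $\mathbf{X}$ with index $i = c-a$. Write $f = (f_a)_{a \in I}$, and let $\mathbf{f} : \mathbf{P} \rightarrow \mathbf{X}$ be the morphism given by $f$ on each of the $N$ summands of $\mathbf{P}$. Define $\mathbf{f}'$ in the same way from $(t^af_a)_{a \in I}$. Rescaling $\mathbf{X}$ as in (\ref{rescale}), and $\mathbf{P}$ by a scalar, gives an isomorphism $\Delta_{t^{-1}}\,\mathrm{cone}(\mathbf{f}) \cong \mathrm{cone}(\mathbf{f}')$. So the cones of $\mathbf{f}$ and $\mathbf{f}'$ are isomorphic.

Since $\Hom(\mathbf{X},\mathbf{P}[j]) = 0$ for all $j$, an isomorphism of the cones extends to an isomorphism of the two triangles. We obtain automorphisms $\mathbf{g}$ of $\mathbf{P}$ and $\mathbf{h}$ of $\mathbf{X}$ with $\mathbf{h}\mathbf{f} = \mathbf{f}'\mathbf{g}$. By (\ref{orbit}), $\mathbf{g}$ is a family of automorphisms $g_c$ of $V$. Likewise $\mathbf{h}$ is a family of maps $h_i^j : X \rightarrow X[j]$, for $i \in \Z/N$ and $j \in \Z$, where $h_i^j$ goes from the summand with index $i$ to the one with index $i-j$. The equation $\mathbf{h}\mathbf{f} = \mathbf{f}'\mathbf{g}$ gives
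$$\sum_{a \in I} h_{c-a}^{b-a}[a] \, f_a = t^b f_b \, g_c \qquad (b \in I,\ c \in \Z/N).$$
We take $h_i = h_i^0$ and $H_c = (t^{-b}h_{c-a}^{b-a}[a])_{b,a \in I}$. $\Box$ \\

\begin{propos} \label{twoshifts}
Let $(V,Q,f)$ be indecomposable in $\U$, let $Y$ be indecomposable in $\D$, and let $d \neq 0$. Then $Y$ and $Y[d]$ are not both direct summands of $Q$.
\end{propos}

\noindent
{\it Proof.} Suppose that they are. Then $Q$ is decomposable, so $V \neq 0$. Write $Q = Q' \oplus \bigoplus_{a \in I} Y[a]^{m_a}$, where all $m_a$ are positive and no shift of $Y$ is a summand of $Q'$. Thus $0, d \in I$. Let $W = k^m$ with $m = \max m_a$, and let $W_a \subseteq W$ be spanned by the first $m_a$ basis vectors. Put $X = (W \otimes_k Y) \oplus Q'$. Identifying $Y[a]^{m_a}$ with $W_a \otimes_k Y[a]$, we get a decomposition
$$\bigoplus_{a \in I} X[a] = Q \oplus Q''.$$
Fix $t \in k^{\times}$ and apply Lemma \ref{repeat} to the object $(V,Q,f) \oplus (0,Q'',0)$.

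The component $Q \rightarrow Q$ of $H_c$ forms, together with $g_c$, an endomorphism of the indecomposable object $(V,Q,f)$. This endomorphism is the sum of a scalar $\lambda_c$ and a nilpotent map, and $\lambda_c \neq 0$ since $g_c$ is invertible. The component $Q \rightarrow Q''$ of $H_c$ annihilates $f$. It is therefore a radical map, for otherwise $(V,Q,f)$ would have a nonzero direct summand with first entry $0$.

For $a \in I$ we now apply the functor $\Hom(Y[a],-)/\rad(Y[a],-)$. It sends $Q \oplus Q''$ to $W$ and $Q$ to $W_a$. It sends $H_c$ to $t^{-a}\bar{h}_{c-a}$, where $\bar{h}_i \in \Endo_k(W)$ is induced by $h_i$. By the previous paragraph, $t^{-a}\bar{h}_{c-a}$ preserves $W_a$ and has the single eigenvalue $\lambda_c$ on it.

In particular, $\bar{h}_i$ preserves both $W_0$ and $W_d$, with the single eigenvalues $\lambda_i$ and $t^d\lambda_{i+d}$ respectively. Since $W_0 \cap W_d \neq 0$, we have $\lambda_i = t^d\lambda_{i+d}$ for all $i \in \Z/N$. Hence $t^{Nd} = 1$. As $t$ was arbitrary, this is a contradiction. $\Box$ \\

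\begin{coro} \label{reach}
Let $Y \in \D$ be indecomposable, and let $l \in U(Y[a])$ and $u \in U(Y[b])$ be nonzero, where $a < b$. Then $b = a+1$, and $u = \alpha l$ for some $\alpha : Y[a] \rightarrow Y[b]$.
\end{coro}

\noindent
{\it Proof.} The object $(k, Y[a] \oplus Y[b], (l,u))$ is decomposable by Proposition \ref{twoshifts}. So some split epimorphism from $Y[a] \oplus Y[b]$ onto $Y[a]$ or $Y[b]$ annihilates $(l,u)$. The first case is impossible, because $\Hom(Y[b],Y[a]) = 0$ and $l \neq 0$. The second gives $u = \alpha l$. Then $\alpha \neq 0$, so $b = a+1$. $\Box$ \\

We need one more configuration, which involves two indecomposables.

\begin{lemma} \label{twolinks}
Let $Y, Y' \in \D$ be indecomposable, and suppose that $U$ is nonzero on each of $Y$, $Y[1]$, $Y'$ and $Y'[1]$. Then $U$ is nonzero on some morphism between $Y \oplus Y[1]$ and $Y' \oplus Y'[1]$, in one direction or the other.
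\end{lemma}

\noindent
{\it Proof.} Suppose not. Choose nonzero elements $l \in U(Y)$, $u \in U(Y[1])$, $l' \in U(Y')$ and $u' \in U(Y'[1])$. We apply Lemma \ref{repeat} with $X = Y \oplus Y'$, $I = \{0,1\}$, $V = kv \oplus kv'$ and
$$f(v) = l + u', \qquad f(v') = l' + u.$$
Let $\mu_i, \mu_i' \in k$ be the residues of the two diagonal entries of $h_i$. Comparing the components of $H_cf = fg_c$ in $U(Y)$ and in $U(Y')$, we find $g_cv = \mu_cv$ and $g_cv' = \mu_c'v'$. So these scalars are nonzero. The component of $H_cf(v)$ in $U(Y'[1])$ now gives $t^{-1}\mu'_{c-1} = \mu_c$, and by symmetry $t^{-1}\mu_{c-1} = \mu'_c$. It follows that $t^{2N} = 1$ for all $t$, a contradiction. $\Box$

\section{Regular objects in hereditary categories}

By Happel's theorem \cite{Hap2}, a piecewise hereditary algebra is derived equivalent to a finite product $\HH$ of categories of two kinds: $\rmod k\Gamma$ for a connected acyclic quiver $\Gamma$, and $\coh \X$ for a weighted projective line $\X$. A domestic weighted projective line is derived equivalent to a Euclidean quiver, so we may and do assume that each $\X$ is tubular or wild. We refer to \cite{Ri2, Kerner, GL, LP} for the structure of these categories. We write $\tau$ for the Auslander-Reiten translation, so that $\Ext^1(L,X) \cong D\Hom(X,\tau L)$.

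Call an indecomposable $L \in \HH$ {\it regular} unless it is a preprojective or preinjective module. To a regular $L$ we attach a $\tau$-stable class $\T(L)$ of indecomposables, lying in the same factor of $\HH$ as $L$.
\begin{itemize}
\item {\it The tube case.} If $L$ is a regular module over a Euclidean quiver, a torsion sheaf, or any sheaf on a tubular $\X$, then $\T(L)$ is the tube containing $L$.
\item {\it The wild case.} If $L$ is a regular module over a wild quiver, then $\T(L)$ consists of all indecomposable regular modules over that quiver. If $L$ is a vector bundle on a wild $\X$, then $\T(L)$ consists of all indecomposable vector bundles on $\X$.
\end{itemize}
In each case $\T(L)$ is {\it convex}: an indecomposable $X \in \HH$ belongs to $\T(L)$ if there are nonzero maps $T \rightarrow X$ and $X \rightarrow T'$ with $T, T' \in \T(L)$.

In the tube case, $\add \T(L)$ is a uniserial exact abelian subcategory of $\HH$. Its simple objects are called quasi-simple. It contains indecomposables of arbitrarily large quasi-length with any prescribed quasi-socle and quasi-top. The following lemma plays the same role in the wild case.

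\begin{lemma} \label{hull}
In the wild case, let $Z, Z' \in \add \T(L)$. Then there is an indecomposable $Y \in \T(L)$ admitting a monomorphism $Z \rightarrow Y^a$ and an epimorphism $Y^b \rightarrow Z'$ for some $a, b$.
\end{lemma}

\noindent
{\it Proof.} The Auslander-Reiten components in $\T(L)$ have the form $\Z\mathbb{A}_{\infty}$, by \cite{Ri1} for modules and by \cite{LP} for vector bundles. For a quasi-simple $R$ and $m \geq 0$, there is thus an indecomposable $Y_m$ with a filtration whose factors, from bottom to top, are
$$\tau^mR, \ \tau^{m-1}R, \ \ldots, \ \tau^{-m}R.$$
We claim that $Y_m$ has the required property for $m \gg 0$.

For modules we use a theorem of Lukas (\cite{Lukas}; see also Section 10 of \cite{Kerner}). It states that if $R$ and $Z$ are nonzero regular modules over a connected wild hereditary algebra, then for $m \gg 0$ the module $Z$ is cogenerated by $\tau^mR$ and generated by $\tau^{-m}R$. Since $\tau^mR$ is a submodule and $\tau^{-m}R$ is a quotient of $Y_m$, the claim follows.

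For vector bundles we take $R = \OO$, which is quasi-simple because it has rank one. We use the notation of \cite{GL}. Let $p$ be the least common multiple of the weights $p_i$. The functor $\tau$ is the twist by $\vec{\omega}$, which has positive degree and is congruent to $-\sum \vec{x}_i$ modulo $\vec{c}$.

Let $F$ be a vector bundle. We first show that, for $m \gg 0$, the $p$ line bundles $\OO(-j\vec{\omega})$ with $m-p < j \leq m$ together generate $F$. As $F$ is a quotient of a sum of line bundles, we may assume $F = \OO(\vec{y})$. Write $\vec{y} + j\vec{\omega} = \sum l_i\vec{x}_i + l\vec{c}$ with $0 \leq l_i < p_i$. For large $j$ we have $l \geq 0$. The maps $\OO(-j\vec{\omega}) \rightarrow F$ then generate $F$ at all points other than the exceptional points with $l_i > 0$. For each $i$, one of our $p$ consecutive values of $j$ gives $l_i = 0$, as needed.

Now let $E$ be any bundle with a filtration whose factors are these $p$ line bundles. For $m \gg 0$ we have $\Ext^1(\OO(-j\vec{\omega}),F) = 0$ for all of them. Hence each map from a term of the filtration to $F$ extends to $E$, and so $E$ generates $F$. The bundle $Y_m$ has a quotient of this form, so it generates $Z'$. The dual bundle $Y_m^{\vee}$ also has such a quotient, so it generates $Z^{\vee}$. Dualizing gives a monomorphism $Z \rightarrow Y_m^a$. $\Box$ \\

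For an indecomposable $L \in \HH$, an {\it $L$-link} will mean an indecomposable $Y \in \HH$ with $\Hom(L,Y) \neq 0$ and $\Ext^1(L,Y) \neq 0$.

\begin{lemma} \label{links}
Let $L \in \HH$ be indecomposable.
\begin{enumerate}
\item There exists an $L$-link if and only if $L$ is regular. In this case all $L$-links lie in $\T(L)$.
\item If $L$ is a regular $k\Gamma$-module and $L'$ is an indecomposable $k\Gamma$-module that is not regular, then $\Ext^*(L',Y) \neq 0$ for some $L$-link $Y$.
\end{enumerate}
\end{lemma}

\noindent
{\it Proof.} (1) An $L$-link is an indecomposable $Y$ with nonzero maps $L \rightarrow Y$ and $Y \rightarrow \tau L$. Together with the almost split sequence ending in $L$, these maps place $L$ on a cycle. So $L$ is neither preprojective nor preinjective, and $Y \in \T(L)$ by convexity. Conversely, let $L$ be regular. In the tube case, take for $Y$ a sufficiently long object with the quasi-socle of $L$ and the quasi-top of $\tau L$. In the wild case, apply Lemma \ref{hull} to $Z = L$ and $Z' = \tau L$.

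(2) The module $L'$ is a $\tau$-shift of a projective or an injective module. So there is an integer $j$ such that $\Ext^*(L',X) \neq 0$ whenever $X$ is regular and $\tau^jX$ is sincere. In the tube case this applies to the links just constructed, since all sufficiently long objects of the tube are sincere. In the wild case there are sincere regular modules, so we can choose such an $X$. We apply Lemma \ref{hull} to $Z = L \oplus X$ and $Z' = \tau L \oplus X$. The resulting $L$-link has the desired property, because $\Hom(L',-)$ is left exact and $\Ext^1(L',-)$ is right exact. $\Box$

\section{Bounding the strong global dimension}

We return to the situation of Section 3, and identify $\D$ with $D^b(\HH)$ for a category $\HH$ as in Section 4. Recall that $U = \Hom(M,-)$. We call an indecomposable $Y \in \HH$ a {\it link} if $U(Y[a]) \neq 0$ for more than one value of $a$. The links are the objects that can tie together copies of $P$ lying in different degrees of a complex.

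\begin{propos} \label{structure}
Suppose that a link exists. After shifting the identification $\D = D^b(\HH)$, we have $M = L \oplus M'$, where $L \in \HH$ is a regular indecomposable and $M'$ has no summand in the derived category of the factor of $\HH$ containing $L$. All links lie in $\T(L)$. In the tube case, $L$ is quasi-simple.
\end{propos}

\noindent
{\it Proof.} Write $M = \bigoplus_s L_s[m_s]$ with each $L_s \in \HH$ indecomposable. Let $U = \bigoplus_s U_s$ be the corresponding decomposition of the functor $U$. Let $Y$ be a link. By Corollary \ref{reach}, $U(Y[a])$ is nonzero for exactly two consecutive values of $a$, and any nonzero element in the lower degree can be mapped to any element in the higher one. As morphisms preserve each $U_s$, there is only one index $s$ for which $U_s$ is nonzero on shifts of $Y$. In particular, $Y$ is an $L_s$-link, so $L_s$ is regular.

Conversely, if $L_s$ is regular, then an $L_s$-link exists by Lemma \ref{links}(1), and it is a link with index $s$. Suppose that this happens for two different indices. Then $U$ vanishes on all morphisms between shifts of the first link and shifts of the second, contrary to Lemma \ref{twolinks}. Thus exactly one $L_s$ is regular. We call it $L$, and arrange that $m_s = 0$.

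The links are now precisely the $L$-links, so they lie in $\T(L)$. For every other index $s$ we have $\Ext^*(L_s,Y) = 0$ for all links $Y$. By Lemma \ref{links}(2), such an $L_s$ cannot lie in the factor of $\HH$ containing $L$.

Finally, suppose that $L$ lies in a tube and is not quasi-simple. Let $K \neq 0$ be the kernel of the projection of $L$ onto its quasi-top. Choose $Y \in \T(L)$ with quasi-socle $L/K$ and with quasi-top equal to the quasi-socle of $\tau K$. Then $\Ext^1(K,Y) \cong D\Hom(Y,\tau K) \neq 0$. Since $\HH$ is hereditary, some $u \in \Ext^1(L,Y)$ has nonzero restriction to $K$. The composite $l : L \rightarrow L/K \rightarrow Y$ is nonzero and vanishes on $K$. So $u$ is not of the form $\alpha l$, contradicting Corollary \ref{reach}. $\Box$ \\

We put $\T = \T(L)$ if links exist, and $\T = \emptyset$ otherwise. In the first case
\begin{equation} \label{UonT}
U(Z[a]) = \Ext^a(L,Z) \qquad \mbox{for all } Z \in \add \T,
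\end{equation}
which vanishes for $a \neq 0,1$. Proposition \ref{twoshifts} separates a single object of $\T$ from its suspension. We now use the results of Section 4 to separate all of $\T$ from $\T[1]$.

\begin{lemma} \label{separate}
Let $Z, Z' \in \add \T$, and let $R \in \D$ have no direct summand that is a shift of an object of $\T$. Then any object $(V, Z \oplus R \oplus Z'[1], f)$ of $\U$ has an endomorphism $(g,h)$ with
$$h = \left( \begin{array}{ccc} 1 & 0 & 0 \\ \ast & \ast & 0 \\ \ast & \ast & 0 \end{array} \right).$$
\end{lemma}

\noindent
{\it Proof.} If $\T$ is empty we take the zero endomorphism. Otherwise, there are an indecomposable $Y \in \T$ and maps $i : Z \rightarrow Y^a$ and $q : Y^b[1] \rightarrow Z'[1]$ such that $U(i)$ is injective and $U(q)$ is surjective. In the wild case this follows from Lemma \ref{hull} and (\ref{UonT}). In the tube case, recall that $L$ is quasi-simple. So the only indecomposable summands of $Z$ contributing to $U(Z)$ are those with quasi-socle $L$. The only ones of $Z'$ contributing to $U(Z'[1])$ are those with quasi-top $\tau L$. Any sufficiently long $Y$ with quasi-socle $L$ and quasi-top $\tau L$ will then do.

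Write $f = (l,r,u)$, and choose $\tilde{u} : V \rightarrow U(Y^b[1])$ with $q\tilde{u} = u$. Decompose the object
$$(V, \ Y^a \oplus R \oplus Y^b[1], \ (il,r,\tilde{u}))$$
into indecomposables. By Proposition \ref{twoshifts}, none of them involves both $Y$ and $Y[1]$. Let $(g,\pi)$ be the projection onto the sum of those that involve $Y$, and write $\pi = (\pi_{xy})_{1 \leq x,y \leq 3}$. Then $\pi_{11} \in \Endo(Y^a)$ is congruent to $1$ modulo the radical, and $\pi_{33} \in \Endo(Y^b[1])$ is radical.

We claim that the matrix $U(\pi)$ is lower triangular. We have $\pi_{13} = 0$ because $\Hom(Y[1],Y) = 0$. Let $R_0$ be an indecomposable summand of $R$. If some composite $L \rightarrow R_0 \rightarrow Y$ were nonzero, then $R_0$ would lie in $\HH$, and hence in $\T$ by convexity. If some composite $L \rightarrow Y[1] \rightarrow R_0$ were nonzero, then $R_0 = X[1]$ with $X \in \HH$. There would be nonzero maps $Y \rightarrow X$ and $X \rightarrow \tau L$, so that $X \in \T$. Both possibilities are excluded by our hypothesis on $R$. In view of (\ref{UonT}), this shows $U(\pi_{12}) = 0$ and $U(\pi_{23}) = 0$.

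It follows that the diagonal entries of the idempotent $U(\pi)$ are idempotent. Since $U(\pi_{11})$ is invertible and $U(\pi_{33})$ is nilpotent, they equal $1$ and $0$ respectively. The fact that $(g,\pi)$ is an endomorphism now reads
$$il = ilg, \qquad \pi_{21}il + \pi_{22}r = rg, \qquad \pi_{31}il + \pi_{32}r = \tilde{u}g.$$
We cancel $U(i)$ in the first equation and apply $U(q)$ to the third. This gives $hf = fg$ for
$$h = \left( \begin{array}{ccc} 1 & 0 & 0 \\ \pi_{21}i & \pi_{22} & 0 \\ q\pi_{31}i & q\pi_{32} & 0 \end{array} \right). \ \Box$$

\begin{therm} \label{main}
If $\Lambda$ has property $(P_n)$ for some $n \geq 1$, then $\Lambda$ is piecewise hereditary.
\end{therm}

\noindent
{\it Proof.} We use induction on the number of simple modules. If there is only one, then $\Lambda = k$ by Lemma \ref{acyclic}. In general, Lemmas \ref{inherit} and \ref{acyclic} and the induction hypothesis place us in the situation of Section 3, with $N = 2n$. By Theorem \ref{HZ}, it suffices to bound the length of an indecomposable minimal complex $C \in K^b(\Lambda)$.

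Since $\Hom(e\Lambda,P) = 0$, the summands of the terms of $C$ that lie in $\add e\Lambda$ form a subcomplex $Q \in \D$. The quotient $C/Q$ depends functorially on $C$. It has terms in $\add P$, and zero differential by minimality. Thus $C$ is the cone of a morphism
$$f : \bigoplus_{j \in \Z} V_j \otimes_k P[-j] \longrightarrow Q,$$
which is given by linear maps $f_j : V_j \rightarrow U(Q[j])$.

All links lie in $\T$, so we can sort the indecomposable summands of $Q$ as
$$Q = Q' \oplus \bigoplus_{j \in \Z} (Z_j \oplus R_j)[-j].$$
Here $Z_j \in \add \T$, and $U$ vanishes on all shifts of $Q'$. The object $R_j$ has no summand that is a shift of an object of $\T$, and $U(R_j[a]) = 0$ for $a \neq 0$. Then
$$U(Q[j]) = U(Z_j \oplus R_j \oplus Z_{j-1}[1]).$$

Fix $j$, and let $(g,h)$ be the endomorphism of $(V_j, Z_j \oplus R_j \oplus Z_{j-1}[1], f_j)$ provided by Lemma \ref{separate}. Let $H \in \Endo(Q)$ be the direct sum of the identity of $\bigoplus_{i>j} (Z_i \oplus R_i)[-i]$, the map $h[-j]$, and the zero map on the remaining summands. Define $g_i \in \Endo_k(V_i)$ to be $1$ for $i > j$, to be $g$ for $i = j$, and to be $0$ for $i < j$. We claim that
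$$H[i]f_i = f_ig_i \qquad \mbox{for all } i.$$
For $i = j$ this is the defining property of $(g,h)$, and for $i > j+1$ it is clear. For $i = j+1$ it holds because the off-diagonal entries of $h$ send $U(Z_j[1])$ into $U(R_j[1] \oplus Z_{j-1}[2]) = 0$. For $i < j$ it holds because $H$ vanishes on all summands of $Q$ that contribute to $U(Q[i])$. Here we use that the last column of $h$ is zero.

The pair $((g_i),H)$ therefore extends to an endomorphism of the cone $C$, inducing the maps $g_i$ on $C/Q$. This endomorphism is invertible or nilpotent, as $C$ is indecomposable. Hence either $V_i = 0$ for all $i < j$, or $V_i = 0$ for all $i > j$. Since $j$ was arbitrary, the spaces $V_i$ are concentrated in two consecutive degrees.

After shifting $C$, we may thus assume one of the following. Either all $V_i$ vanish and $C = Q$ lies in $\HH$, or $V_0 \neq 0$ and $V_i = 0$ for $i \neq 0,1$. In the second case, each indecomposable summand $X$ of $Q$ satisfies $\Hom(M, X \oplus X[1]) \neq 0$, since otherwise $X$ would split off from $C$. In both cases the summands of $Q$ lie in a finite set of shifts of $\HH$ that depends only on $M$.

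Finally, $B$ corresponds to a bounded object of $D^b(\HH)$. So the objects of $\HH$, viewed as complexes of $B$-modules, have their cohomology in a fixed finite range of degrees. As $B$ has finite global dimension, the corresponding minimal complexes of projectives also lie in a fixed finite range. This bounds the length of $C$. $\Box$

\section{Trivial extensions and cluster categories}

To pass from periodic complexes to the other two settings, we compare a matrix problem with its dual. Let $E$ be a finite-dimensional algebra and $W$ a finite-dimensional $(E,E)$-bimodule. The unit group $E^{\times}$ acts on $W$ by conjugation. We say that $W$ is {\it conical} if $w$ is conjugate to $tw$ for all $w \in W$ and $t \in k^{\times}$. The proof of the next lemma uses the same device as the proof that the number of representations of a quiver over a finite field is independent of the orientation \cite{Kac, KR}.

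\begin{lemma} \label{fourier}
If $DW$ is conical, then so is $W$.
\end{lemma}

\noindent
{\it Proof.} For fixed dimensions of $E$ and $W$, the assertion is a first-order sentence in the language of fields. By the Lefschetz principle, it is enough to prove it when $k$ is the algebraic closure of a finite field.

Let $w \in W$ and $t \in k^{\times}$. Choose a finite subfield $\mathbb{F}$ over which $E$, $W$, $w$ and $t$ are defined, and put $G = E(\mathbb{F})^{\times}$. The stabilizer in $E^{\times}$ of any $\varphi \in DW$ is the unit group of the subalgebra $\{a \in E \mid a\varphi = \varphi a\}$, so it is connected. By Lang's theorem, two elements of $DW(\mathbb{F})$ that are conjugate under $E^{\times}$ are conjugate under $G$. Consequently, every $G$-invariant complex-valued function on $DW(\mathbb{F})$ is invariant under $\mathbb{F}^{\times}$.

Let $\chi$ be the characteristic function of the $G$-orbit of $w$ in $W(\mathbb{F})$. For a nontrivial additive character $\psi$ of $\mathbb{F}$, its Fourier transform
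$$\hat{\chi}(\varphi) = \sum_{x \in W(\mathbb{F})} \chi(x) \, \psi(\varphi(x))$$
is $G$-invariant, and hence $\mathbb{F}^{\times}$-invariant. By Fourier inversion $\chi$ is $\mathbb{F}^{\times}$-invariant too. Thus $tw$ is conjugate to $w$. $\Box$ \\

The {\it trivial extension} $T(\Lambda) = \Lambda \oplus D\Lambda$ is graded with $\Lambda$ in degree $0$ and $D\Lambda$ in degree $1$. The associated Galois cover is the {\it repetitive algebra} $\widehat{\Lambda}$. Thus $\widehat{\Lambda}$-modules are graded $T(\Lambda)$-modules, and the push-down functor forgets the grading. In these terms, $\widehat{\Lambda}$ is {\it locally support-finite} if each indecomposable graded module is concentrated in an interval of degrees whose length is bounded independently of the module.

\begin{propos} \label{trivext}
If every $T(\Lambda)$-module is gradable, then $\Lambda$ has property $(P_2)$.
\end{propos}

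\noindent
{\it Proof.} Let $C$ be a $2$-periodic complex. We fix $d^0$ and consider all possible choices of $d^1$. Put
\begin{eqnarray*}
E & = & \{ (a,b) \in \Endo(C^0) \times \Endo(C^1) \mid bd^0 = d^0a \}, \\
W & = & \{ x \in \Hom(C^1,C^0) \mid xd^0 = 0 \mbox{ and } d^0x = 0 \}.
\end{eqnarray*}
Then $W$ is an $(E,E)$-bimodule via $(a,b) \, x \, (a',b') = axb'$, and $d^1 \in W$. The complex $\Delta_tC$ is isomorphic to the one with differentials $d^0$ and $t^2d^1$. So it suffices to show that $W$ is conical, and by Lemma \ref{fourier} we may consider $DW$ instead.

Write $T = T(\Lambda)$. For projective $\Lambda$-modules $X$ and $Y$ there are natural isomorphisms
$$\Hom_T(X \otimes_{\Lambda} T, Y \otimes_{\Lambda} T) \cong \Hom(X,Y) \oplus \Hom(X, Y \otimes_{\Lambda} D\Lambda) \cong \Hom(X,Y) \oplus D\Hom(Y,X).$$
Extend a given element of $DW$ to some $\varphi \in D\Hom(C^1,C^0)$. We obtain maps of projective $T$-modules
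$$d^0 + \varphi, \ \ d^0 + t\varphi \ : \ C^0 \otimes_{\Lambda} T \longrightarrow C^1 \otimes_{\Lambda} T.$$
Their cokernels are twists of one another by an automorphism of $T$ that rescales $D\Lambda$. Since the cokernels are gradable, they are isomorphic. Two maps between the same projective modules with isomorphic cokernels are isomorphic as maps. So there are automorphisms $a + \alpha$ of $C^0 \otimes_{\Lambda} T$ and $b + \beta$ of $C^1 \otimes_{\Lambda} T$, with $\alpha \in D\Endo(C^0)$ and $\beta \in D\Endo(C^1)$, such that
$$(b + \beta)(d^0 + \varphi) = (d^0 + t\varphi)(a + \alpha).$$
In degree $0$ this says that $(a,b) \in E^{\times}$. In degree $1$ it says that
$$\varphi(xb) + \beta(d^0x) = t\varphi(ax) + \alpha(xd^0) \qquad \mbox{for all } x \in \Hom(C^1,C^0).$$
For $x \in W$ we are left with $\varphi(xb) = t\varphi(ax)$. Hence $\varphi|_W$ is conjugate to $t\varphi|_W$. $\Box$ \\

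Now assume that $\Lambda$ has global dimension at most two, and let $S$ be the Serre functor of $D^b(\rmod \Lambda)$. The {\it cluster category} $\C_{\Lambda}$ is the triangulated hull of $D^b(\rmod \Lambda)/S[-2]$. One calls $\Lambda$ {\it $\tau_2$-finite} if the tensor algebra
$$\Pi = T_{\Lambda} \, \Ext^2_{\Lambda}(D\Lambda,\Lambda)$$
is finite-dimensional. In this case Amiot \cite{Amiot} showed that $\C_{\Lambda}$ is Hom-finite and $2$-Calabi-Yau, and that $\Lambda$ is a cluster-tilting object of $\C_{\Lambda}$ with endomorphism algebra $\Pi$. It follows that the functor $\Hom_{\C_{\Lambda}}(\Lambda,-) : \C_{\Lambda} \rightarrow \rmod \Pi$ is dense \cite{KeRe}.

\begin{propos} \label{cluster}
Let $\Lambda$ be $\tau_2$-finite of global dimension at most two. If $D^b(\rmod \Lambda) \rightarrow \C_{\Lambda}$ is dense, then $\Lambda$ has property $(P_1)$.
\end{propos}

\noindent
{\it Proof.} For $X \in D^b(\rmod \Lambda)$, the $\Pi$-module
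$$\Hom_{\C_{\Lambda}}(\Lambda,X) = \bigoplus_{i \in \Z} \Hom(\Lambda,S^{-i}X[2i])$$
is graded with respect to the tensor grading of $\Pi$. Under our hypothesis, every $\Pi$-module is therefore gradable.

Let $H$ be a $\Lambda$-module. The complex $S^{-1}H[2]$ has no cohomology in positive degrees, and its cohomology in degree zero is $H \otimes_{\Lambda} \Ext^2(D\Lambda,\Lambda)$. So the $\Pi$-module structures on $H$ form the $\Endo(H)$-bimodule
$$\Hom(H \otimes_{\Lambda} \Ext^2(D\Lambda,\Lambda),H) \cong \Hom(S^{-1}H[2],H) \cong D\Ext^2(H,H).$$
A grading for a structure $\varphi$ yields an automorphism of $H$ conjugating $\varphi$ to $t\varphi$, namely multiplication by $t^i$ in degree $i$. By Lemma \ref{fourier}, the bimodule $\Ext^2(H,H)$ is conical for every $H$.

Next let $(C,d)$ be a $1$-periodic complex, with cycles $Z$ and homology $H$. As $\Lambda$ has global dimension at most two, $Z$ is projective. Hence
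\begin{equation} \label{res}
0 \longrightarrow Z \longrightarrow C \stackrel{d}{\longrightarrow} Z \stackrel{p}{\longrightarrow} H \longrightarrow 0
\end{equation}
is a projective resolution of $H$. The projection $p$, viewed as a map from the leftmost term, defines a class $\xi(C) \in \Ext^2(H,H)$. Comparing resolutions shows that $\xi(\Delta_tC) = t^{-1}\xi(C)$, which is conjugate to $\xi(C)$. It thus suffices to prove that the pair $(H,\xi(C))$ determines $C$ in $K_1(\Lambda)$.

Let $(C',d')$ be another $1$-periodic complex, and let $\theta : H \rightarrow H'$ be an isomorphism with $\xi(C')\theta = \theta\xi(C)$. Lift $\theta$ to a map $(\theta_2,\theta_1,\theta_0)$ between the resolutions (\ref{res}). Thus $\theta_1|_Z = \theta_2$, $d'\theta_1 = \theta_0d$ and $p'\theta_0 = \theta p$. The hypothesis on $\theta$ says that $p'\theta_2 - p'\theta_0$ extends to a map $C \rightarrow H'$. Lift this extension to $s : C \rightarrow Z'$. After replacing $\theta_1$ by $\theta_1 - s$ and $\theta_2$ by $\theta_2 - s|_Z$, we have $p'\theta_2 = p'\theta_0$.

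Since $Z$ is projective, we can now write $\theta_2 - \theta_0 = d'\sigma$ with $\sigma : Z \rightarrow C'$. Replace $\theta_0$ by $\theta_0 + d'\sigma$ and $\theta_1$ by $\theta_1 + \sigma d$. This leaves $\theta_1|_Z$ unchanged and achieves $\theta_2 = \theta_0$. Then $d'\theta_1 = \theta_1d$, so $\theta_1$ is a quasi-isomorphism of $1$-periodic complexes. Its cone is acyclic with projective cycles, and is hence contractible. Thus $C \cong C'$ in $K_1(\Lambda)$. $\Box$ \\

\begin{therm}
The following are equivalent for a finite-dimensional algebra $\Lambda$ over an algebraically closed field and an integer $n \geq 1$.
\begin{enumerate}
\item $\Lambda$ is piecewise hereditary.
\item Every $n$-periodic complex of finitely generated projective $\Lambda$-modules is gradable.
\item $\widehat{\Lambda}$ is locally support-finite.
\item The push-down functor $\rmod \widehat{\Lambda} \rightarrow \rmod T(\Lambda)$ is dense.
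\end{enumerate}
If $\Lambda$ has global dimension at most two and is $\tau_2$-finite, they are also equivalent to the following.
\begin{enumerate}
\item[(5)] The functor $D^b(\rmod \Lambda) \rightarrow \C_{\Lambda}$ is dense.
\end{enumerate}
\end{therm}

\noindent
{\it Proof.} Conditions (2), (4) and (5) imply $(P_n)$, $(P_2)$ and $(P_1)$ respectively, by (\ref{rescale}) and Propositions \ref{trivext} and \ref{cluster}. So each of them implies (1) by Theorem \ref{main}.

The implication (1)$\Rightarrow$(2) is Proposition \ref{easy}, and (1)$\Rightarrow$(5) is a case of Keller's theorem \cite{TOC} (see also \cite{Amiot, AO}). The implication (3)$\Rightarrow$(4) is the density theorem of Dowbor, Lenzing and Skowro\'nski \cite{DLS} for locally support-finite coverings, applied to the group $\Z$.

It remains to recall why (1) implies (3) (cf. \cite{Sk}). By \cite{Hap1} we have $\stmod \widehat{\Lambda} \approx D^b(\rmod \Lambda) \approx D^b(\HH)$ with $\HH$ hereditary. Under this equivalence the Nakayama functor $\nu$, which shifts the grading by one, corresponds to $S[1]$. Since $\Hom(X,SX) \neq 0$, it sends each indecomposable $X \in \HH[i]$ into some $\HH[i']$ with $i' > i$.

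Let $X$ be an indecomposable nonprojective $\widehat{\Lambda}$-module and $S_0$ a simple $\Lambda$-module. It follows that $\Hom(X,\nu^jS_0) = \stHom(X,\nu^jS_0)$ is nonzero for at most two values of $j$. If $\Lambda$ has $r$ simple modules, then $X$ is generated in at most $2r$ degrees, and so is nonzero in at most $4r$ degrees. These degrees form an interval, because $X$ is indecomposable and $T(\Lambda)$ is concentrated in degrees $0$ and $1$. $\Box$ \\

\noindent
{\bf Example.} Let $\Lambda_m$ be the path algebra of the linearly oriented quiver $\mathbb{A}_m$ modulo the paths of length three. This algebra is representation-finite, and its quiver is a tree. By Happel and Seidel \cite{HS}, it is piecewise hereditary exactly when $m \leq 11$. Hence for every $m \geq 12$ the algebra $T(\Lambda_m)$ has a module that is not gradable, and each orbit category $D^b(\rmod \Lambda_m)/[n]$ is strictly smaller than its triangulated hull. \\

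We end by listing three questions that our arguments do not answer.
\begin{itemize}
\item Does the converse of Keller's theorem hold for every standard autoequivalence $F$ with a Hom-finite orbit category? We have treated $F = [n]$, $F = S[1]$ and, in global dimension at most two, $F = S[-2]$.
\item For an arbitrary finite-dimensional $\Z$-graded algebra, does the gradability of all modules force the covering to be locally support-finite? Theorem 6.4 shows that it does for trivial extensions.
\item Does Theorem 6.4 hold over fields that are not algebraically closed?
\end{itemize}

\end{document}
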